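\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\title{Mode stability and the full spectrum of the generalized\\
Constantin--Lax--Majda linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<a<1$, and let $L_a$ be the linearization of the generalized
Constantin--Lax--Majda equation, on odd $H^2$ functions, about a
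Huang--Qin--Wang--Wei profile with focusing exponent $c_l>0$. Xu showed that
the Browder essential spectrum of $L_a$ is the closed strip between two
vertical lines. We study the rest of the spectrum. For every such profile,
the only spectrum in $\re\lambda\ge-c_l/2$ consists of the symmetry
eigenvalues $0$ and $1$, and both are algebraically simple. For $0<a\le1/3$
and for $a=1/2$, the whole spectrum is the strip together with $\{0,1\}$, and
we identify the point spectrum exactly. For $0<a\le1/8$, Xu's nondegeneracy
condition (ND) holds at every point where it is posed.

The same estimates show that the profile is unique for each $0<a\le1/2$ and
depends continuously on $a$. The proofs use neither perturbation from an
explicit profile nor computer assistance.
\end{abstract}

\section{Introduction}

\subsection{The gCLM equation and its focusing profiles}

The generalized Constantin--Lax--Majda (gCLM) equation [1--3] is
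\[
w_t+a\,uw_x=u_xw,\qquad u_x=Hw,\qquad u(0,t)=0,
\]
with $H$ the Hilbert transform on $\mathbb R$. We take $0<a<1$ and identify
odd functions with their restrictions to $(0,\infty)$. The function
$w=(T-t)^{-1}\Omega(x/(T-t)^{c_l})$ is a solution when
\begin{equation}\label{profile}
\Omega+b\Omega'=q\Omega,\qquad q=H\Omega,\qquad
U(y)=\int_0^yq,\qquad b=c_ly+aU.
\end{equation}
The profile is \emph{focusing} if $c_l>0$. Huang, Qin, Wang, and Wei [4]
obtained solutions of \eqref{profile} for all $a\le1$ from fixed points of a
map $R_a$. Every fixed point is focusing for
$a<\underline a=400/(848-9\pi^2)\approx0.527$ [4], and in fact for
$0<a\le a_{\rm foc}=(17+16\log2)/(53-16\log2)\approx0.670$ by Hou, Qin, and
Song [12, Theorem 1.3].

The linearization in self-similar variables is
\begin{equation}\label{La}
L_a\varphi=-\varphi-b\varphi'+q\varphi+\Omega H\varphi-aV\Omega',
\qquad V(y)=\int_0^yH\varphi .
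\end{equation}
As in [5], it acts on $X=\{\varphi\in H^2(0,\infty):\varphi(0)=0\}$ with
maximal domain $\cD_a$. Scaling and time translation give eigenvalues $0$
and $1$. Their eigenfunctions span $\cN=\operatorname{span}\{\Omega,y\Omega'\}$.

\subsection{The endpoint lines and the remaining spectrum}

Put
\[
\tilde c=c_l+aq(0),\qquad F=-1+\frac{c_l}2,\qquad O=-\frac{\tilde c}2,
\]
and let $\overline S$ be the closed strip between the lines $\re\lambda=F$
and $\re\lambda=O$. The main theorem of Xu [5] computes the essential spectra
of $L_a$, and shows in particular that the Browder essential spectrum is
$\overline S$. It leaves open whether there are further eigenvalues outside
$\overline S$, including unstable ones. The kernel dimensions off the two
lines are governed by the condition
\begin{equation}\tag{ND}
\dim\ker(L_a-\lambda)\le
\begin{cases}1,&F<\re\lambda<O,\\0,&\text{otherwise},\end{cases}
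\end{equation}
posed for $\lambda\ne0,1$ with $\re\lambda\ne F,O$. In [5] it is proved
outside a vertical slab and at high frequency in the band away from
$\re\lambda=F$, and its failures in the band are shown to be locally finite.

At $a=0$ the point spectrum is $\{0,1\}$ [6]. Stability of the focusing
blow-up is known for $a$ near $0$ [7,8] and for $a$ near $1/2$ [9], by
perturbing the explicit profiles at those two values; the one at $a=1/2$ was
found in [9,10]. For general fixed points, Huang and Li [11] and Hou, Qin,
and Song [13] prove finite-codimensional stability results. Their arguments
allow finitely many unstable eigenvalues and do not count them.

\subsection{Goal of this paper}

We show that the symmetries account for all nondecaying modes of every
focusing fixed point, and we complete the spectral picture of [5] on an
explicit range of $a$.

\begin{quote}
\noindent\textbf{Main result (overview; see Theorem \ref{main}).}
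For every focusing Huang--Qin--Wang--Wei profile with $0<a<1$,
\[
\sigma(L_a)\cap\{\re\lambda\ge-c_l/2\}=\{0,1\},
\]
and both eigenvalues are algebraically simple. If $a\le1/3$ or $a=1/2$, then
\[
\sigma(L_a)=\overline S\cup\{0,1\},\qquad
\sigma_p(L_a)=\{F<\re\lambda<O\}\cup\{0,1\}.
\]
If $a\le1/8$, condition (ND) holds everywhere. For each $a\le1/2$ there is
exactly one such profile.
\end{quote}

The last assertion settles, for $0\le a\le1/2$, the uniqueness and continuity
questions raised in [4, Conjecture 3.12].

\subsection{Logical layers}

\noindent\textbf{(I) Shape of the profile.} The function $(-\Omega/y)^{2/3}$
is convex in $y^2$. Comparison with $(1-y^2)_+^{3/2}$ then gives two
pointwise inequalities for the velocity (Section 2).

\smallskip
\noindent\textbf{(II) Dissipation.} We use the weight $1/(y^3|\Omega|)$.
Weights of this kind, chosen to cancel the term $\Omega H\varphi$, come from
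Chen, Hou, and Huang [8] and Chen [9]. The use of Mellin symbols to find signs
in weighted Hilbert transform integrals goes back to C\'ordoba, C\'ordoba, and
Fontelos [14]. The new step concerns the term $aV\Omega'$. Its constant-coefficient
part produces a negative $\dot H^{1/2}$ form. The rest is
absorbed by a Hardy inequality whose ground state is built from the unknown
profile itself (Section 3). This excludes eigenvalues (Section 4), and a
relative-entropy version gives uniqueness (Section 5).

\smallskip
\noindent\textbf{(III) Fredholm theory.} The index formula of [5] converts
the absence of eigenvalues into the spectral statements (Section 6).

\section{Setting and profile inequalities}

\subsection{Hypotheses and imported results}

We call $(\Omega,c_l)$ a \emph{convex profile} if it satisfies the following
two conditions. The first is the hypothesis package of [5, Section 2.2].

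\smallskip
\noindent\textbf{(R)} $\Omega$ is a smooth odd solution of \eqref{profile}
with $0<c_l<2$ and $\Omega'(0)=-4$. The ratio $b/y$ is bounded above and below
by positive constants. The functions $q',\Omega',\Omega''$ are bounded,
$\int_0^\infty y|\Omega^{(k)}|^2dy<\infty$ for $k=1,2,3$, and
$|\Omega|+|q|\le C(1+y)^{-\alpha}$ for some $\alpha>1$.

\smallskip
\noindent\textbf{(C)} $U(y)/y$ is a nonincreasing convex function of $s=y^2$.

\smallskip
We use three results from the literature.

\begin{enumerate}
\item[(A)] [5, Theorem 7.1 and (5.9)]. Under (R),
$\overline S\subset\sigma(L_a)$, and $L_a-\lambda$ is Fredholm when
$\re\lambda\ne F,O$. The index is $+1$ for $F<\re\lambda<O$, is $-1$ for
$O<\re\lambda<F$, and is $0$ outside $\overline S$. Moreover
$\cN\subset\cD_a$, $L_a(y\Omega')=0$, and $L_a\Omega=\Omega+c_ly\Omega'$.

\item[(B)] $R_a$ has a fixed point for each $a$ [4, Theorem 3.11]. After
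rescaling, every focusing fixed point is a convex profile. Condition (C) is
[4, Lemma 3.4]; see also [5, (C.14)]. Condition (R) is [5, Proposition 2.7].
That proposition is stated for $a<\underline a$, but its proof in
[5, Sections C.1--C.4] uses this restriction only to know that $c_l>0$.

\item[(E)] At $a=1/2$, the pair $\Omega=-1024y/(16+9y^2)^2$, $c_l=1/3$ is a
rescaled fixed point, with $U=128y/(3(16+9y^2))$ and $F=O=-5/6$
[5, Section C.5]. We call it the \emph{explicit profile}.
\end{enumerate}

\subsection{Scalar identities}

Fix a convex profile. Write $t=\log y$ and $D=y\partial_y=\partial_t$.
Integrals in $dt$ are over $\mathbb R$, and integrals in $dy$ are over
$(0,\infty)$. Set $q_0=q(0)$ and
\[
\omega=-\Omega,\quad f=\frac\omega y,\quad r=-\frac{Df}f,\quad
G=\frac Uy,\quad \theta=q_0-G,\quad P=D\theta,\quad g=\frac by .
\]
Since \eqref{profile} is a linear first-order equation for $\Omega$ with
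$b>0$, we have $f>0$. With $z=y'/y$,
\begin{equation}\label{kernels}
q_0=\frac2\pi\int f\,dy',\qquad
q=\frac2\pi\pv\!\int\frac{z^2}{z^2-1}f\,dy',\qquad
G=\frac1\pi\int z\log\Big|\frac{1+z}{1-z}\Big|f\,dy' .
\end{equation}
In particular $G>0$. The terms of order $y$ in \eqref{profile} give
$q_0=1+\tilde c$, that is, $(1-a)q_0=1+c_l$. Hence
\begin{equation}\label{basic}
q=G-P,\qquad g=c_l+aG=\tilde c-a\theta,\qquad gr=(1-a)\theta+P .
\end{equation}
Because $U$ is bounded, $G$ and $P$ are $O(1/y)$ at infinity. Therefore
\begin{equation}\label{far}
g=c_l+O(1/y),\qquad r=1+1/c_l+O(1/y),\qquad f\asymp y^{-1-1/c_l}
\qquad(y\to\infty).
\end{equation}
At the origin $\theta,P,r$ are $O(y^2)$. Condition (C) says that $P\ge0$ and
$DP\le2P$. Integrating the second inequality, and using $G\to0$, gives
\begin{equation}\label{shape}
0\le P\le2\theta,\qquad \theta>0,\qquad r>0\qquad(y>0).
\end{equation}

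Let $\langle\cdot\rangle$ be the average with respect to $f\,dy$, and put
$\mu=2\langle P\rangle/q_0$. The next identities are essentially
[4, Theorem 4.3].

\begin{lemma}\label{scalars}
One has $0<\mu\le2/3$, $\langle G\rangle=(1+\mu)q_0/2$, and
\begin{equation}\label{units}
\tilde c=\frac{1+a\mu}2q_0,\qquad c_l=\frac{1-2a+a\mu}2q_0,\qquad
F=-\frac{1+2a-3a\mu}4q_0 .
\end{equation}
Moreover $a<3/4$ and $1-2a\le c_l<1$.
\end{lemma}

\begin{proof}
Evaluating $H(\Omega q)=\frac12(q^2-\Omega^2)$ at $0$ gives
$\langle q\rangle=q_0/2$, so $\langle\theta+P\rangle=q_0/2$. This gives
$\langle G\rangle$, and $\mu\le2/3$ follows from $P\le2\theta$. Next,
$\int(ygf)'dy=0$ reads $\langle g-aP-gr\rangle=0$. By \eqref{basic} this is
$\tilde c=\langle\theta\rangle+(1+a)\langle P\rangle$, the first formula in
\eqref{units}. The others follow from $c_l=\tilde c-aq_0$ and
$1=q_0-\tilde c=(1-a\mu)q_0/2$. Finally, $c_l=(1-2a+a\mu)/(1-a\mu)>0$ yields
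the last assertions.
\end{proof}

Most pointwise inequalities below are homogeneous. The phrase \emph{in units
of $q_0$} means that $c_l,\tilde c,F,q,G,\theta,P,g$ and the damping
coefficients have been divided by $q_0$, while $r$ and $\mu$ are unchanged. In
these units $G+\theta=1$, and the explicit profile has
\begin{equation}\label{explicit}
P=2\theta G,\qquad r=4\theta .
\end{equation}

\subsection{Comparison with caps}

\begin{lemma}\label{caps}
The function $f^\gamma$ is convex in $s=y^2$ whenever $\gamma\ge2a/(3-a)$.
Moreover
\begin{equation}\label{two}
P\le3G,\qquad q\ge-\tfrac12q_0 .
\end{equation}
If $a\le1/2$, then also $P\le\frac45q_0$.
\end{lemma}

\begin{proof}
Differentiating the last identity in \eqref{basic} gives
\[
gDr=(1-a)P+DP+aPr\le(3-a+ar)P .
\]
By \eqref{basic} and \eqref{shape}, $gr\ge\frac{3-a}2P$. Hence
$Dr\le2r+\frac{2a}{3-a}r^2$. Since
$4s^2\partial_s^2f^\gamma=\gamma(\gamma r^2+2r-Dr)f^\gamma$, the first claim
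follows. Thus $f^{1/n}$ is convex in $s$ for $n=3/2$, and also for $n=5/2$
if $a\le1/2$.

By \eqref{kernels}, the quantities $3G-P$, $2q+q_0$, and $\frac45q_0-P$ have
the form $\frac2\pi\pv\int K(y'/y)f(y')\,dy'$. With
$\ell=z\log|\frac{1+z}{1-z}|$, the three kernels are
\[
\ell+\frac{z^2}{z^2-1},\qquad \frac{3z^2-1}{z^2-1},\qquad
\frac45-\frac\ell2+\frac{z^2}{z^2-1}.
\]
Each is negative on one interval $(z_1,1)$ with $z_1>0$, and nonnegative
elsewhere. For the second kernel this is clear. For the other two, use
$\ell=\sum_{m\ge1}\frac2{2m-1}z^{2m}$ when $z<1$ and
$\ell=\sum_{m\ge0}\frac2{2m+1}z^{-2m}$ when $z>1$.

Fix $y$. Let $\Lambda$ be the affine function of $s$ that agrees with
$f^{1/n}$ at $s=z_1^2y^2$ and at $s=y^2$, and put $f_*=\Lambda_+^n$. By
convexity, $f\le f_*$ on $(z_1y,y)$ and $f\ge f_*$ elsewhere. Therefore
$\int K(f-f_*)\,dy'\ge0$; the integral converges absolutely because $f-f_*$
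vanishes at $y$. As $f$ is positive and strictly decreasing, $f_*$ is a
positive multiple of a dilate of $(1-s)_+^n$, and $y$ is interior to its
support. So it suffices to check the inequalities for $(1-s)_+^n$ at points
$s<1$.

Let $q_n$ be the function $q$ of this cap. For $s<1$ we have $q_{-1/2}=1$ and
$q_n=(1-s)q_{n-1}-\frac2\pi\int_0^1z^2(1-z^2)^{n-1}dz$. Hence
\[
q_{3/2}=\tfrac38-\tfrac32s+s^2,\qquad
q_{5/2}=\tfrac5{16}-\tfrac{15}8s+\tfrac52s^2-s^3 .
\]
To obtain $G$, divide the coefficient of $s^m$ by $2m+1$. For $n=3/2$ this
gives
\[
3G-P=\tfrac98-\tfrac52s+\tfrac75s^2>0,\qquad 2q+q_0=2(s-\tfrac34)^2\ge0,
\]
where the first quadratic has discriminant $-1/20$. For $n=5/2$,
\[
\tfrac45q_0-P=\tfrac14-\tfrac54s+2s^2-\tfrac67s^3\ge\tfrac14(1-s)(1-2s)^2\ge0.
\qedhere
\]
\end{proof}

\section{The weighted dissipation estimate}

\subsection{Removing the symmetry modes}

For $\varphi\in X$ write $\varphi=\Omega\psi$ and $T=V/y-H\varphi(0)$. Then
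$(D+1)T=H\varphi-H\varphi(0)$. By \eqref{profile} and \eqref{La},
\begin{equation}\label{conj}
\frac{L_a\varphi}\Omega=-gD\psi+H\varphi+a(r-1)\frac Vy
=\cL\psi+(1-a+ar)H\varphi(0),
\end{equation}
where
\[
\cL\psi=-gD\psi+B\psi,\qquad B\psi=(D+1)T+a(r-1)T .
\]
Up to conjugation by $\Omega$, this is the normalized linearization used in
[11, Section 3]. Note that $\cN=\Omega\cdot\operatorname{span}\{1,r\}$.

\begin{lemma}\label{reduce}
Let $\lambda\ne-\tilde c$, $\varphi\in\cD_a$, and
$(L_a-\lambda)\varphi\in\cN$. There is $\tilde\varphi\in\varphi+\cN$,
depending linearly on $\varphi$, such that $\tilde\varphi'(0)=0$ and
$\psi=\tilde\varphi/\Omega$ solves $\cL\psi=\lambda\psi$. With
$m=\max(0,-\re\lambda/c_l)$, one has $\psi=O(y^m\log y)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
For $\psi=1$ we have $T=-\theta$, so \eqref{basic} gives $\cL1=-\tilde cr$.
Also $\cL(1-r)=0$, because $L_a(y\Omega')=0$ and $H(y\Omega')(0)=0$. Thus
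$\cL r=-\tilde cr$.

Subtract a multiple of $\Omega$ from $\varphi$ so that $\varphi'(0)=0$. By
\eqref{conj}, $(\cL-\lambda)\psi=c_1+c_2r$ for some constants. As $y\to0$, the
functions $\psi,D\psi,B\psi,r$ all tend to zero, so $c_1=0$. Adding
$c_2r/(\tilde c+\lambda)$ to $\psi$ removes $c_2$.

The homogeneous equation $gD\psi+\lambda\psi=0$ has the solution
\begin{equation}\label{hom}
h=\exp\Big(-\lambda\int_1^y\frac{dy'}b\Big),\qquad
|h|\asymp\begin{cases}y^{-\re\lambda/\tilde c},&y\le1,\\
y^{-\re\lambda/c_l},&y\ge1.\end{cases}
\end{equation}
Since $H\tilde\varphi$ is bounded, so is $B\psi$. The growth bound follows by
integrating $D(\psi/h)=B\psi/(gh)$ from $y=1$.
\end{proof}

\subsection{Mellin multipliers and a Hardy inequality}

Let $\widehat Y(\tau)=\int Ye^{-i\tau t}dt$. For $\nu\in\{0,\frac12\}$ put
\[
Y=y^{-\nu}f\psi,\qquad Z=y^{-1-\nu}T,\qquad \zeta=\nu+i\tau .
\]
We have
\[
(D+1)T=\frac2\pi\pv\!\int\frac{(f\psi)(y')}{z^2-1}\,dy',\qquad
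\frac2\pi\pv\!\int_0^\infty\frac{z^\zeta}{z^2-1}\,dz=\tan\frac{\pi\zeta}2 .
\]
So, whenever $Y\in L^2(dt)$,
\begin{equation}\label{mellin}
\big(y^{-1-\nu}(D+1)T\big)^{\wedge}=(\zeta+2)\widehat Z
=\tan\frac{\pi\zeta}2\,\widehat Y .
\end{equation}
Define the Hilbert space $\cH_\nu$ by
\[
\|\psi\|_\nu^2=\int|\psi|^2fy^{-1-2\nu}dt=\int\frac{|Y|^2}\omega\,dt .
\]
Since $\omega$ and $r$ are bounded, \eqref{mellin} defines $B$ as a bounded
operator on $\cH_\nu$. In particular, an eigenfunction of $\cL$ in $\cH_\nu$
also has $D\psi\in\cH_\nu$.

For $Z\in H^1(dt)$ set
\[
\cE(Z)=\frac1{2\pi}\int E(\tau)|\widehat Z|^2d\tau,\qquad
E(\tau)=\tau\coth\frac{\pi\tau}2 .
\]
The reciprocal $1/E$ is the Fourier transform of the positive kernel
\[
k(t)=\frac1\pi\log\coth\frac{|t|}2=\frac2\pi\sum_{m\text{ odd}}\frac{e^{-m|t|}}m .
\]
The last formula in \eqref{kernels} says that $U=k*(y\omega)$.

\begin{lemma}[Hardy inequalities from the profile]\label{hardy}
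For $Z\in H^1(dt)$ and $j\ge0$,
\[
\cE(Z)\ge\int\frac\omega G|Z|^2dt,\qquad
\cE(Z)\ge\int\frac{(r+j)\,\omega}{P+(1+j)G}|Z|^2dt .
\]
\end{lemma}

\begin{proof}
Let $n>0$ be bounded and continuous, and put $W=n/(k*n)$. For bounded
compactly supported $\eta$, Cauchy--Schwarz and the Schur test give
\[
\Big|\int Z\bar\eta\,dt\Big|^2
\le\cE(Z)\iint k(t-t')|\eta(t)||\eta(t')|\,dt\,dt'
\le\cE(Z)\int\frac{|\eta|^2}W\,dt .
\]
Taking $\eta=WZ$ on an increasing sequence of intervals yields
$\cE(Z)\ge\int W|Z|^2dt$.

The first inequality is the case $n=y\omega$, which is bounded because
$c_l<1$. For the second, apply $2+j-D$ to $U=k*(y\omega)$. Since
$D(y\omega)=(2-r)y\omega$ and $DU=y(G-P)$, the result is
\[
y\big(P+(1+j)G\big)=k*\big((r+j)y\omega\big).
\]
Now take $n=(r+j)y\omega$.
\end{proof}

\subsection{The damping coefficients}

For $j\ge0$ define
\begin{align*}
\Delta_j&=g+gr+aP-\frac{a(r+j)\big(P+(1+j)G\big)}{2(1+j)},\\
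\Delta_*&=2g+gr+aP-\frac{2a}3r(P+G)-\frac{3+\mu}8(q_0+\theta).
\end{align*}

\begin{proposition}\label{dissip}
Suppose $\psi,D\psi\in\cH_\nu$. Then
\[
2\re(\cL\psi,\psi)_\nu\le-\int\Delta\,\frac{|Y|^2}\omega\,dt .
\]
Here $\Delta=\Delta_j$, for any $j\ge0$, if $\nu=0$, and $\Delta=\Delta_*$ if
$\nu=\frac12$.
\end{proposition}

\begin{proof}
The function $gfy^{-1-2\nu}|\psi|^2$ lies in $W^{1,1}(dt)$, so we may
integrate the transport term by parts. With $Dg=-aP$ and \eqref{mellin}, this
gives
\begin{equation}\label{energy}
\re(\cL\psi,\psi)_\nu=-\frac12\int\big((1+2\nu)g+gr+aP\big)\frac{|Y|^2}\omega dt
+I_\nu+a\re\int(r-1)Z\overline Y\,dt,
\end{equation}
where $I_\nu=\frac1{2\pi}\int\re\tan(\pi\zeta/2)\,|\widehat Y|^2d\tau$.

\emph{Case $\nu=0$.} Here $\tan(\pi\zeta/2)$ is imaginary and
$\re[(\zeta+2)\cot(\pi\zeta/2)]=E(\tau)$. Hence
\begin{equation}\label{signs}
I_0=0,\qquad \re\int Z\overline Y\,dt=\cE(Z).
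\end{equation}
Write $r-1=(r+j)-(1+j)$ and $N=P+(1+j)G$. By Lemma \ref{hardy},
\[
\re\int(r-1)Z\overline Y\,dt
\le\int(r+j)\Big(|Z||Y|-\frac{(1+j)\omega}N|Z|^2\Big)dt
\le\int\frac{(r+j)N}{4(1+j)}\frac{|Y|^2}\omega\,dt .
\]
This is the claim.

\emph{Case $\nu=\frac12$.} Now
$\tan(\pi\zeta/2)=\sech\pi\tau+i\tanh\pi\tau$ has modulus one, and
\[
\re[(\zeta+2)\cot(\pi\zeta/2)]
=\tfrac52\sech\pi\tau+(1-\sech\pi\tau)E(\tau)\ge\tfrac34E(\tau).
\]
The inequality holds because $E\le5/2$ for $|\tau|\le1$, while
$\sech\pi\tau\le1/4$ for $|\tau|\ge1$. Thus
$\re\int Z\overline Y\,dt\ge\frac34\cE(Z)$. Completing the square as before,
with $j=0$,
\[
\re\int(r-1)Z\overline Y\,dt\le\frac13\int r(P+G)\frac{|Y|^2}\omega\,dt .
\]
Since $\int\sech\pi\tau\,d\tau=1$, we also have
\[
I_{1/2}\le\frac1{2\pi}\Big(\int|Y|\,dt\Big)^2
\le\frac1{2\pi}\int(q_0+G)\omega\,dt\int\frac{|Y|^2}{(q_0+G)\omega}\,dt .
\]
By Lemma \ref{scalars}, $\int(q_0+G)\omega\,dt=\frac\pi4(3+\mu)q_0^2$. Also
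$(q_0+G)(q_0+\theta)\ge2q_0^2$. Hence
$2I_{1/2}\le\frac{3+\mu}8\int(q_0+\theta)|Y|^2\omega^{-1}dt$. Substitute both
bounds in \eqref{energy}.
\end{proof}

\begin{lemma}\label{pointwise}
The following inequalities hold at every $y>0$.
\begin{enumerate}
\item[(i)] $\Delta_2>c_l$ for every convex profile.
\item[(ii)] $\Delta_0>\tilde c$ if $a\le1/3$, and for the explicit profile.
\item[(iii)] $\Delta_*>-2F$ if $a\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting $g=c_l+aG$ gives
\[
6(\Delta_2-c_l)=6c_lr+ar(3G-P)+4aP,
\]
which is positive by \eqref{shape} and \eqref{two}.

(ii) Work in units of $q_0$. By \eqref{basic},
\[
\Delta_0-\tilde c=(1-2a)\theta+(1+a)P-\tfrac a2r(G+P).
\]
For the explicit profile, \eqref{explicit} shows that this equals
$2\theta G^2>0$. For $a\le1/3$, we have from \eqref{basic}, \eqref{shape}, and
\eqref{units}
\[
(1-2a)\theta+(1+a)P\ge\frac{\theta+4P}3,\qquad
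a\,gr\le\frac{2\theta+3P}9,\qquad 2g\ge\frac{1+2G}3 .
\]
Consequently
\[
18g(\Delta_0-\tilde c)\ge(1+2G)(\theta+4P)-(G+P)(2\theta+3P)
=\theta+P(2+7G-3P).
\]
This is positive, because $P\le G+\frac12$ by \eqref{two}.

(iii) Again work in units of $q_0$. By \eqref{basic} and \eqref{units},
\[
2g+gr+aP+2F=\tfrac12-a+\tfrac52a\mu+(1-3a)\theta+(1+a)P
\ge\frac{3+\mu}8+\frac58\theta+\frac98P .
\]
Here we used $-a+\frac52a\mu\ge-a(1-\mu)\ge-\frac18(1-\mu)$ and
$P\le3\theta$. Next, $g\ge\frac12-a\theta\ge\max(\frac38,\frac G2)$ and
$gr<\theta+P=1-q\le\frac32$. So $r(G+P)<2(\theta+P)+4P$. Therefore
\[
\Delta_*+2F>\frac{2-\mu}8\theta+\frac98P-\frac{2\theta+6P}{12}\ge0,
\]
since $\mu\le2/3$.
\end{proof}

\section{Exclusion of eigenvalues}

By \eqref{far}, the function $\psi$ of Lemma \ref{reduce} has finite
$\cH_\nu$ norm on $[1,\infty)$ provided
\begin{equation}\label{tail}
-2\re\lambda<1+(2+2\nu)c_l .
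\end{equation}

\subsection{The right half-plane}

\begin{proposition}\label{right}
Let $\varphi\in\cD_a$ and $(L_a-\lambda)\varphi\in\cN$. Then $\varphi\in\cN$
in each of the following cases:
\begin{enumerate}
\item[(i)] $\re\lambda\ge-c_l/2$;
\item[(ii)] $a\le1/3$ and $\re\lambda\ge O$;
\item[(iii)] the profile is the explicit one and $\re\lambda>O$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case $\lambda\ne-\tilde c$, so Lemma \ref{reduce} applies. Hardy's
inequality gives $\tilde\varphi/y^2\in L^2(dy)$, so $\psi$ has finite $\cH_0$
norm near the origin. Condition \eqref{tail} with $\nu=0$ is clear in case
(i). In cases (ii) and (iii) it follows from
$1+2c_l-\tilde c=(1-2a)q_0$. Thus $\psi\in\cH_0$, and Proposition
\ref{dissip} gives
\[
\int(\Delta_j+2\re\lambda)\frac{|Y|^2}\omega\,dt\le0 .
\]
Take $j=2$ in case (i) and $j=0$ otherwise. The coefficient is positive by
Lemma \ref{pointwise}, so $\psi=0$.
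\end{proof}

\subsection{The left half-plane}

To the left of the far-field line, an eigenfunction must decay faster than the
generic solution of the transport equation. This permits a weight that grows
at infinity.

\begin{proposition}\label{left}
If $a\le1/3$, or if the profile is the explicit one, then $L_a$ has no
eigenvalue with $\re\lambda\le F$.
\end{proposition}

\begin{proof}
Let $L_a\varphi=\lambda\varphi$ and $\varphi=\Omega\psi$. By \eqref{conj},
\begin{equation}\label{lefteq}
\lambda\psi+gD\psi=\Sigma,\qquad \Sigma=\frac{DV+a(r-1)V}y ,
\end{equation}
and $\Sigma\in L^2(dy)$ by Hardy's inequality.

\emph{Step 1: decay.} On $[1,\infty)$, write $\psi=Ch+\psi_1$ with $h$ as in
\eqref{hom} and $\psi_1=-h\int_y^\infty\Sigma/(bh)\,dy'$. Since
$\re\lambda<0$, we have $|\psi_1|\lesssim\int_y^\infty|\Sigma|\,dy'/y'$. So
$\psi_1\in L^2(1,\infty)$ by the dual Hardy inequality. On the other hand
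$|\Omega h|\asymp y^{-(1+\re\lambda)/c_l}\gtrsim y^{-1/2}$, and
$\varphi\in L^2$ forces $C=0$. As $y^2f$ is bounded, and $\psi$ is bounded
near $0$, the function $Y=-y\varphi=y^2f\psi$ satisfies
\[
\int\frac{|Y|^2}\omega\,dt=\int y^2f|\psi|^2dy<\infty .
\]

\emph{Step 2: the energy identity.} We have $Y\in L^2(dt)$ and $V=k*Y$. Thus
$V\in H^1(dt)$,
\[
\re\int DV\,\overline Y\,dt=0,\qquad \int V\overline Y\,dt=\cE(V).
\]
Multiply \eqref{lefteq} by $y\overline Y=y^3f\bar\psi$ and integrate in $t$.
By \eqref{lefteq}, $gy^3f|\psi|^2\in W^{1,1}(dt)$, so there are no boundary
terms. We obtain
\[
\frac12\int\big(3g-gr-aP-2\re\lambda\big)\frac{|Y|^2}\omega\,dt
+4a\cE(V)+a\re\int(r-5)V\overline Y\,dt=0 .
\]
By the first inequality of Lemma \ref{hardy}, the last two terms add up to at
least $-\frac a{16}\int G(r-5)^2|Y|^2\omega^{-1}dt$. So $Y=0$ will follow from
\begin{equation}\label{leftineq}
8(3g-gr-aP-2F)>aG(r-5)^2 .
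\end{equation}

\emph{Step 3: proof of \eqref{leftineq}.} Work in units of $q_0$, and put
$p=\theta+P\le\frac32$. By \eqref{basic} and \eqref{units},
\[
3g-gr-aP-2F=aG+2-(1+a)p .
\]
For the explicit profile, \eqref{leftineq} becomes
$8-17G+40G^2-16G^3>0$. This holds because $G\le1$ and $8-17G+24G^2>0$.

For $a\le1/3$ it suffices to show
\begin{equation}\label{last}
aG\big((r-5)^2-8\big)<16-\tfrac{32}3p .
\end{equation}
The right side is nonnegative. Also
$r=(p-a\theta)/g\le(\frac32-a\theta)/(\frac12-a\theta)\le7$. If $r\ge11/5$,
the left side of \eqref{last} is therefore negative. If $r\le11/5$, we use
\[
p=\tilde cr+a\theta(1-r)\le\tilde c\max(1,r)\le\tfrac{11}{18}\max(1,r).
\]
Then \eqref{last} follows from
\[
\tfrac13\big((r-5)^2-8\big)_++\tfrac{176}{27}\max(1,r)<16 .
\]
The left side is convex in $r$. It is less than $13$ at $r=0$ and less than
$15$ at $r=11/5$.
\end{proof}

\subsection{The band}

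\begin{proposition}\label{band}
If $a\le1/8$ and $F<\re\lambda<O$, then $\dim\ker(L_a-\lambda)\le1$.
\end{proposition}

\begin{proof}
By \eqref{units}, $F>-\tilde c$. So Lemma \ref{reduce} applies to each
$\varphi\in\ker(L_a-\lambda)$. The bound $\tilde\varphi/y^2\in L^2(dy)$ means
that $y^{-1/2}f\psi\in L^2(dt)$. By \eqref{mellin} with $\nu=\frac12$, it
follows that $y^{-3/2}B\psi\in L^2(dt)$. Since $-\re\lambda/\tilde c<1$,
\eqref{hom} and Cauchy--Schwarz give
\[
\psi=C(\varphi)h+h\int_0^y\frac{B\psi}{bh}\,dy'=C(\varphi)h+O(y^{3/2})
\qquad(y\to0),
\]
where $C$ is a linear functional on the kernel.

Suppose $C(\varphi)=0$. Then $\psi$ has finite $\cH_{1/2}$ norm near the
origin. Since $c_l\ge3/4$, we have $-2\re\lambda<2-c_l<1+3c_l$, which is
\eqref{tail}. Hence $\psi\in\cH_{1/2}$. Proposition \ref{dissip} and Lemma
\ref{pointwise}(iii) give $\psi=0$, so $\varphi\in\cN$. As $\lambda\ne0,1$,
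this forces $\varphi=0$. Thus $C$ is injective.
\end{proof}

\section{Uniqueness of the profile}

We need a lower bound for $c_l$. It comes from the first-moment inequality of
Hou, Qin, and Song [12], whose short argument we include.

\begin{lemma}\label{moment}
Every convex profile has $c_l\ge\frac{2-3a}5q_0$. If $a\le1/2$, then
$aP\le4c_l$.
\end{lemma}

\begin{proof}
The identity $\int(b\omega)'dy=0$ gives
\[
(1-c_l)\int\omega\,dy=(1+a)\int q\omega\,dy=(1+a)M(f),\qquad
M(f)=\frac1\pi\iint\frac{yy'}{y+y'}f(y)f(y')\,dy\,dy' .
\]
The form $M$ is positive semidefinite, because
$1/(y+y')=\int_0^\infty e^{-\xi(y+y')}d\xi$. By Lemma \ref{caps}, $f$ is
convex in $y^2$. Hence $f=\int(1-y^2/\rho^2)_+\,dm(\rho)$ for a positive
measure $m$. For the cap of radius $\rho$,
\[
M=\frac{18-16\log2}{105\pi}\rho^3,\qquad q_0=\frac{4\rho}{3\pi},\qquad
\int\omega\,dy=\frac{\rho^2}4 .
\]
Minkowski's inequality for $M^{1/2}$, together with
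$(\int\rho^{3/2}dm)^2\le\int\rho\,dm\int\rho^2dm$, gives
\[
M(f)\le\frac{18-16\log2}{35}\,q_0\int\omega\,dy\le\frac{q_0}5\int\omega\,dy .
\]
So $1-c_l\le(1+a)q_0/5$. Since $1=(1-a)q_0-c_l$, the first claim follows. For
$a\le1/2$, Lemma \ref{caps} gives
$aP\le\frac45aq_0\le\frac45(2-3a)q_0\le4c_l$.
\end{proof}

\begin{proposition}\label{unique}
For each $0<a\le1/2$ there is at most one convex profile.
\end{proposition}

\begin{proof}
Take two, with indices $i=1,2$, and replace $f_i(y)$ by $f_i(\tilde c_iy)$.
This divides $G,\theta,P,g,c_l,q_0$ by $\tilde c_i$. It preserves
\eqref{basic}, Lemma \ref{hardy}, and the inequality $aP\le4c_l$. After this
rescaling $f_1(0)=f_2(0)$ and $g_1(0)=g_2(0)=1$. Label the profiles so that
$c_{l,1}\ge c_{l,2}$.

Put $\psi=\log(f_1/f_2)$, $Y=f_1-f_2$, $T=\theta_2-\theta_1$, and $Z=T/y$.
Then $Y\in L^2(dt)$, the pair $Y,Z$ satisfies \eqref{mellin} with $\nu=0$, and
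$aT=g_1-g_2$. Subtracting the two copies of \eqref{basic} gives
\[
g_1D\psi=(D+1)T+a(r_2-1)T .
\]
Let $\Phi=e^\psi-1-\psi\ge0$, so that $YD\psi=f_2D\Phi$. Multiply by $Y/y$ and
integrate in $t$. The boundary terms vanish, because $\psi=O(y^2)$ at $0$ and
$\psi=O(\log y)$ at infinity. By \eqref{signs},
\[
\int\big(g_1(1+r_2)+aP_1\big)\frac{f_2\Phi}y\,dt
=a\int(r_2+1)ZY\,dt-2a\cE(Z).
\]
Drop the term containing $P_1$, and apply Lemma \ref{hardy} to the second
profile with $j=1$. This gives
\begin{equation}\label{entropy}
\int(1+r_2)\frac{f_2}y
\Big[g_2(e^\psi-1)-g_1\psi+\frac{2(g_1-g_2)^2}{a(P_2+2G_2)}\Big]dt\le0 .
\end{equation}

Minimizing over $\psi$ shows that
\[
g_2(e^\psi-1)-g_1\psi\ge g_1-g_2-g_1\log\frac{g_1}{g_2}
\ge-\frac{(g_1-g_2)^2}{g_2+\min(g_1,g_2)} .
\]
The last step uses $x\log x-x+1\le\frac12(x-1)^2$ for $x\ge1$, and
$\log x\le2(x-1)/(x+1)$ for $x\le1$. On the other hand, Lemma \ref{moment}
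and $g_1,g_2>c_{l,2}$ give
\[
a(P_2+2G_2)\le2g_2+2c_{l,2}<2\big(g_2+\min(g_1,g_2)\big).
\]
So the bracket in \eqref{entropy} is nonnegative, and it vanishes only where
$g_1=g_2$ and $\psi=0$. Hence the rescaled profiles coincide. In particular
the original ratios $q_0/\tilde c=1+1/\tilde c$ agree, so
$\tilde c_1=\tilde c_2$ and the original profiles coincide.
\end{proof}

\section{Main theorem for a fixed profile}

\begin{theorem}[mode stability, full spectrum, and nondegeneracy]\label{main}
Let $0<a<1$, let $(\Omega,c_l)$ be a convex profile, and let $L_a$ be the
maximal realization of \eqref{La} on $X$.
\begin{enumerate}
\item One has $\sigma(L_a)\cap\{\re\lambda\ge-c_l/2\}=\{0,1\}$. Both
eigenvalues are algebraically simple.

\item If $a\le1/3$ or $a=1/2$, then
\[
\sigma(L_a)=\overline S\cup\{0,1\},\qquad
\sigma_p(L_a)=\{F<\re\lambda<O\}\cup\{0,1\}.
\]
Thus neither endpoint line carries an eigenvalue, and the spectral gap modulo
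symmetries is exactly $\min(1-c_l/2,\tilde c/2)$. At $a=1/2$,
\[
\sigma(L_a)=\{\re\lambda=-5/6\}\cup\{0,1\}.
\]

\item If $a\le1/8$, then (ND) holds for every $\lambda\ne0,1$ off the two
lines. For $F<\re\lambda<O$, the operator $L_a-\lambda$ is surjective with
one-dimensional kernel.

\item If $a\le1/2$, then $(\Omega,c_l)$ is the only convex profile at this
value of $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 4 is Proposition \ref{unique}. By (B) and (E), it identifies the profile
at $a=1/2$ as the explicit one.

Since $c_l<1$ and $\tilde c>c_l$, the half-plane $\re\lambda\ge-c_l/2$ lies
strictly to the right of $\overline S$. By (A), $L_a-\lambda$ is Fredholm of
index zero there. Proposition \ref{right}(i) and induction place every
eigenvector and generalized eigenvector in $\cN$. On this two-dimensional
space $L_a$ has the distinct eigenvalues $0$ and $1$. This proves item 1.

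In the setting of item 2, Propositions \ref{right} and \ref{left} exclude all
eigenvalues other than $0,1$ outside $\{F<\re\lambda<O\}$. At $a=1/2$ the line
$\re\lambda=O=F$ is covered by Proposition \ref{left}. By (A), each point of
$\{F<\re\lambda<O\}$ is an eigenvalue, $\overline S\subset\sigma(L_a)$, and
injectivity outside $\overline S$ implies invertibility. This proves item 2.

Item 3 follows from item 2, Proposition \ref{band}, and the index $+1$ in (A).
\end{proof}

\begin{corollary}[Huang--Qin--Wang--Wei fixed points]
Theorem \ref{main} applies to every focusing fixed point of $R_a$ with
$0<a<1$, and hence to every fixed point with $0<a\le a_{\rm foc}$. For
$0\le a\le1/2$ the fixed point $f_a$ is unique, and $a\mapsto f_a$ is
continuous in the norm $\|(1+|x|)^{-1/2}f\|_\infty$.
\end{corollary}

\begin{proof}
The first assertion is (B) together with [12, Theorem 1.3]. For $0<a\le1/2$
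all fixed points are focusing, so item 4 shows that any two differ by a
rescaling. Fixed points satisfy $f(0)=1$ and $f''(0)=-2$
[4, proof of Proposition 3.1], so they are equal. Uniqueness at $a=0$ is in
[4, Section 5.3]. Finally, by [5, Lemma C.3], fixed points at parameters
$a_n\to a$ have a subsequence converging in this norm to a fixed point at $a$.
With uniqueness, this gives continuity.
\end{proof}

\begin{corollary}[linear decay]
For every convex profile, $\cL$ generates a strongly continuous group on
$\cH_0$, and $\|e^{\tau\cL}\|\le e^{-c_l\tau/2}$ for $\tau\ge0$. If $a\le1/3$
or $a=1/2$, then $\|e^{\tau\cL}\|\le e^{-\tilde c\tau/2}$.
\end{corollary}

\begin{proof}
The functions $g$, $1/g$, $Dg$, and $D\log(f/y)$ are bounded. So $-gD$
generates a group on $\cH_0$, with domain $\{\psi\in\cH_0:D\psi\in\cH_0\}$.
The operator $B$ is a bounded perturbation. Now apply Proposition \ref{dissip}
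and Lemma \ref{pointwise}(i)--(ii).
\end{proof}

\section{Discussion}

\noindent\textbf{Why no formula for the profile is needed.} The potential in
Lemma \ref{hardy} contains the factor $\omega$, which cancels against the
weight $1/\omega$ in the energy. What remains is an algebraic inequality in
$G$, $P$, and $r$. For mode stability it reduces to $P\le3G$, and this follows
from convexity alone.

\smallskip
\noindent\textbf{What remains open.} We do not claim that the thresholds
$1/8$, $1/3$, and $1/2$ are optimal. For $a>1/3$ with $a\ne1/2$, we have not
excluded isolated eigenvalues outside $\overline S$ with
$\re\lambda<-c_l/2$. For $1/8<a\le1/3$, geometric simplicity in the band is
not proved. Theorem \ref{main} does not depend on the sign of $O-F$, and we do
not determine that sign; it is positive for small $a$ by
[5, Proposition 2.8]. Finally, our stability statements are linear and concern
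odd perturbations. Nonlinear stability would also require estimates for
derivatives, which we do not carry out here.

\section*{References}
\begingroup
\newcommand{\refitem}{\par\smallskip\hangindent=2em\hangafter=1\noindent}

\refitem [1] P. Constantin, P. D. Lax, A. Majda. \emph{A simple
one-dimensional model for the three-dimensional vorticity equation.} Comm.
Pure Appl. Math. 38 (1985) 715--724.

\refitem [2] S. De Gregorio. \emph{On a one-dimensional model for the
three-dimensional vorticity equation.} J. Stat. Phys. 59 (1990) 1251--1263.

\refitem [3] H. Okamoto, T. Sakajo, M. Wunsch. \emph{On a generalization of
the Constantin--Lax--Majda equation.} Nonlinearity 21 (2008) 2447--2461.

\refitem [4] D. Huang, X. Qin, X. Wang, D. Wei. \emph{Self-similar finite-time
blowups with smooth profiles of the generalized Constantin--Lax--Majda model.}
Arch. Ration. Mech. Anal. 248 (2024), art. 22; arXiv:2305.05895.

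\refitem [5] J. Xu. \emph{Edmunds--Evans essential spectra of the generalized
Constantin--Lax--Majda linearization.} arXiv:2609.13220 (2026).

\refitem [6] J. Xu. \emph{The spectral picture of self-similar collapse in the
Constantin--Lax--Majda equation.} arXiv:2607.19762 (2026).

\refitem [7] T. M. Elgindi, T.-E. Ghoul, N. Masmoudi. \emph{Stable
self-similar blow-up for a family of nonlocal transport equations.} Anal. PDE
14 (2021) 891--908.

\refitem [8] J. Chen, T. Y. Hou, D. Huang. \emph{On the finite time blowup of
the De Gregorio model for the 3D Euler equations.} Comm. Pure Appl. Math. 74
(2021) 1282--1350.

\refitem [9] J. Chen. \emph{Singularity formation and global well-posedness
for the generalized Constantin--Lax--Majda equation with dissipation.}
Nonlinearity 33 (2020) 2502--2532; arXiv:1908.09385.

\refitem [10] P. M. Lushnikov, D. A. Silantyev, M. Siegel. \emph{Collapse
versus blow-up and global existence in the generalized Constantin--Lax--Majda
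equation.} J. Nonlinear Sci. 31 (2021), art. 82.

\refitem [11] D. Huang, X. Li. \emph{Asymptotically self-similar finite-time
blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo
model.} arXiv:2611.37084 (2026).

\refitem [12] T. Y. Hou, X. Qin, P. Song. \emph{The periodic generalized
Constantin--Lax--Majda equation I: steady states and rescaled profiles.}
arXiv:2611.36518 (2026).

\refitem [13] T. Y. Hou, X. Qin, P. Song. \emph{The periodic generalized
Constantin--Lax--Majda equation II: global regularity and singularity
formation.} arXiv:2611.36523 (2026).

\refitem [14] A. C\'ordoba, D. C\'ordoba, M. A. Fontelos. \emph{Formation of
singularities for a transport equation with nonlocal velocity.} Ann. of Math.
162 (2005) 1377--1389.

\par
\endgroup
\end{document}
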